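# A short proof of the Lu–Ruan theorem on ıHall algebras of weighted projective lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Ruan constructed a homomorphism from the split ıquantum loop algebra of a star-shaped graph to the ıHall algebra of the corresponding weighted projective line. We give a short proof of their theorem, for all weights and all finite fields. At a point of weight $p$, two line bundles and $p-1$ simple sheaves satisfy the Serre relations of a cycle with $p+1$ vertices. This yields all Drinfeld type relations on one branch together with the central vertex. Twisting by the canonical element identifies the generators, and the branches then glue.

## 1. Introduction

**Previous results.** Schiffmann [S] related Hall algebras of weighted projective lines to quantum loop algebras of star-shaped graphs; see also [DJX, BS2]. For split ıquantum groups, Lu and Wang [LW1] found a Drinfeld type presentation, and Lu, Ruan and Wang [LRW] realized its rank one case in the ıHall algebra of $\mathbb P^1$. Lu and Ruan [LR, Theorem A] then treated all weighted projective lines.

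Their proof occupies Sections 7–9 and two appendices of [LR]. It starts from the theorem for $\mathbb P^1$ and verifies, family by family, the relations between the central vertex and the branches. It uses reflection functors, counts of coprime polynomials, and formulas for all root vectors at the neighbours of the central vertex as sums over partitions. The quasi-split extension [LR3] follows a similar route. I know of no other proof.

**What is new.** We prove [LR, Theorem A] in full, with the same images of all generators, and without those computations. There are three ideas.

1. Each defining relation involves at most two vertices. So it suffices to treat one branch together with the central vertex, which is a diagram of type $A$.
2. On this diagram the homomorphism can be defined on Serre generators. The only calculation needed is for a short exact sequence of type $A_2$.
3. The imaginary root vectors at the central vertex are invariant under twisting, so they involve only torsion sheaves. They can therefore be found without counting rank two bundles.

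Besides basic facts about sheaves and ıHall algebras, we import two theorems: the Lu–Wang presentation in type $A$, and the Hall realization for a cyclic quiver [LW2]. Both are already needed, in every rank, to *state* the Lu–Ruan theorem. We use no result proved in [LR]. The homomorphism for $\mathbb P^1$ becomes a corollary instead of an input. The explicit root vectors and the comparison with affine quivers [LR, Theorems B and C] are separate statements, which we neither use nor reprove.

That derived equivalences explain the two presentations in type $A$ is an idea from [BS1, LRW, LR]. In [LRW, LR] the comparison comes after the Drinfeld type relations have been verified. We reverse this order, and need no derived equivalence. The passage from $p+1$ to $p$ vertices in Step 2 below is an edge contraction in the sense of [Li].

## 2. Definitions and statement

Let $\mathbf k=\mathbb F_q$ and $v=\sqrt q$. All algebras are over $\mathbb Q(v)$. Put $[n]=(v^n-v^{-n})/(v-v^{-1})$, $[x,y]_t=xy-tyx$, and
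$$[\![x]\!]=x,\qquad [\![x_1,\dots,x_r]\!]=\big[x_1,[\![x_2,\dots,x_r]\!]\big]_v .$$

### 2.1. The ıquantum loop algebra

Call a sequence $\theta=(\theta_m)_{m\in\mathbb Z}$ *normalized* if $\theta_0=(v-v^{-1})^{-1}$ and $\theta_m=0$ for $m<0$. Given central invertible elements $K$ and $C$, set
$$G_{k,l}(\theta)=v^{-2}K\big(C^k\theta_{l-k+1}-v^{-2}C^{l+1}\theta_{k-l-1}+C^l\theta_{k-l+1}-v^{-2}C^{k+1}\theta_{l-k-1}\big).$$
A normalized sequence is recovered recursively from these elements, because
$$v^2K^{-1}G_{0,m-1}(\theta)=\begin{cases}2\theta_1,&m=1,\\ \theta_m-v^{-2}C\theta_{m-2}+C^{m-1}\theta_{2-m},&m\ge2.\end{cases}\tag{1}$$

Let $\Gamma$ be a simple graph with Cartan matrix $(c_{ab})$. The ıquantum loop algebra $\mathbf D(\Gamma)$ has generators $B_{a,l}$ and $H_{a,m}$ ($a\in\Gamma$, $l\in\mathbb Z$, $m\ge1$), and central invertible generators $\mathbb K_a$ and $C$. Define normalized sequences $\Theta_a$ by
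$$1+(v-v^{-1})\sum_{m\ge1}\Theta_{a,m}z^m=\exp\Big((v-v^{-1})\sum_{m\ge1}H_{a,m}z^m\Big).\tag{2}$$
The relations are
$$[H_{a,m},H_{b,n}]=0,\tag{D1}$$
$$[H_{a,m},B_{b,l}]=\tfrac{[mc_{ab}]}{m}\,(B_{b,l+m}-C^mB_{b,l-m}),\tag{D2}$$
$$[B_{a,k},B_{b,l}]=0\quad\text{if }c_{ab}=0,\tag{D3}$$
$$[B_{a,k},B_{b,l+1}]_{v^{-c_{ab}}}=v^{-c_{ab}}[B_{a,k+1},B_{b,l}]_{v^{c_{ab}}}\quad\text{if }a\ne b,\tag{D4}$$
$$[B_{a,k},B_{a,l+1}]_{v^{-2}}+[B_{a,l},B_{a,k+1}]_{v^{-2}}=G_{k,l}(\Theta_a)\quad\text{with }K=\mathbb K_a,\tag{D5}$$
and, if $c_{ab}=-1$,
$$\begin{aligned}
&\operatorname{Sym}\big(B_{a,k_1}B_{a,k_2}B_{b,l}-[2]B_{a,k_1}B_{b,l}B_{a,k_2}+B_{b,l}B_{a,k_1}B_{a,k_2}\big)\\
&\quad=-\operatorname{Sym}\,\mathbb K_aC^{k_1}\Big([B_{b,l},\Theta_{a,k_2-k_1}]_{v^{-2}}
+[2]\sum_{r\ge0}v^{2r}C^{r+1}[\Theta_{a,k_2-k_1-2r-1},B_{b,l-1}]_{v^{-2}}\\
&\hspace{9em}+[2]\sum_{r\ge1}v^{2r-1}C^{r}[B_{b,l},\Theta_{a,k_2-k_1-2r}]_{v^{-2}}\Big).
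\end{aligned}\tag{D6}$$
Here $\operatorname{Sym}$ adds the same expression with $k_1$ and $k_2$ exchanged.

### 2.2. Type $A$

For $n\ge2$, the algebra $\mathbf U_n$ has generators $B_i$ and central invertible generators $\mathbb K_i$, for $i\in\mathbb Z/n$. For $n\ge3$ its relations are
$$[\![B_i,B_j,B_i]\!]=\mathbb K_iB_j\quad\text{if }j=i\pm1,\qquad [B_i,B_j]=0\quad\text{otherwise}.\tag{3}$$
These are the usual ıSerre relations, since
$$[\![x,y,x]\!]=[[x,y]_v,x]_v=-v\,(x^2y-[2]xyx+yx^2).\tag{4}$$
For $n=2$ the relations, which we will not use explicitly, are
$$B_i^3B_j-[3]B_i^2B_jB_i+[3]B_iB_jB_i^2-B_jB_i^3=-v^{-1}[2]^2\,\mathbb K_i[B_i,B_j]\qquad(i\neq j).$$
Put $\mathbb K_\delta=\mathbb K_0\cdots\mathbb K_{n-1}$.

The extended affine braid group acts on $\mathbf U_n$; see [LW1]. The rotation $\sigma$ raises indices by one, and $T_i(B_i)=\mathbb K_i^{-1}B_i$. For $n\ge3$ and $j=i\pm1$,
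$$T_i(B_j)=[B_j,B_i]_v,\qquad T_i(\mathbb K_j)=\mathbb K_i\mathbb K_j,$$
while $T_i$ fixes $B_j$ and $\mathbb K_j$ for $j\ne i,i\pm1$. Each fundamental weight $\omega_j$ gives an automorphism $T_{\omega_j}$. We need only the standard reduced expressions
$$T_{\omega_1}=\sigma T_{n-1}\cdots T_1,\qquad T_{\omega_{n-1}}=\sigma^{-1}T_1\cdots T_{n-1}.$$

Let $A_{n-1}$ be the path with vertices $1,\dots,n-1$.

**Lu–Wang presentation** [LW1]. *Let $n\ge2$, and let $o(j)$ be either of the sign functions $\pm(-1)^j$. There is a homomorphism $\Phi_{n,o}:\mathbf D(A_{n-1})\to\mathbf U_n$ with*
$$\mathbb K_j\mapsto\mathbb K_j,\qquad C\mapsto\mathbb K_\delta,\qquad B_{j,l}\mapsto o(j)^l\,T_{\omega_j}^{-l}(B_j).$$

We do not need its bijectivity. As in [LR], we use it at $v=\sqrt q$; see Remark 2.

### 2.3. The ıHall algebra

Let $\mathbb X$ be a weighted projective line over $\mathbf k$, with rational marked points $\lambda_1,\dots,\lambda_t$ of weights $p_i\ge2$, where $t\geq 1$. Its grading group has generators $\vec x_i$ and canonical element $\vec c=p_i\vec x_i$. The simple sheaves at $\lambda_i$ are the $S_{ij}$, $j\in\mathbb Z/p_i$, given by
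$$0\to\mathcal O((j-1)\vec x_i)\to\mathcal O(j\vec x_i)\to S_{ij}\to0 .$$
In the Grothendieck group put $\delta=\widehat{\mathcal O(\vec c)}-\widehat{\mathcal O}=\sum_j\widehat{S_{ij}}$.

Fix $i$ and write $p=p_i$, $L_j=\mathcal O(j\vec x_i)$ and $S_j=S_{ij}$. The following facts are standard [GL].

* With $d=\lfloor (s-r)/p\rfloor+1$, the spaces $\operatorname{Hom}(L_r,L_s)$ and $\operatorname{Ext}^1(L_r,L_s)$ have dimensions $\max(d,0)$ and $\max(-d,0)$.
* $\operatorname{Hom}(L_r,S_j)$ and $\operatorname{Hom}(S_r,S_j)$ equal $\mathbf k$ if $r\equiv j \pmod p$, and vanish otherwise.
* $\operatorname{Ext}^1(S_j,L_r)$ and $\operatorname{Ext}^1(S_j,S_r)$ equal $\mathbf k$ if $r\equiv j-1\pmod p$, and vanish otherwise.
* $\operatorname{Hom}(S_j,L_r)=0=\operatorname{Ext}^1(L_r,S_j)$.
* There are no nonzero morphisms or extensions between torsion sheaves at different points. Every torsion sheaf $M$ satisfies $M(\vec c)\cong M$.

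The ıHall algebra $\mathcal H$ is the twisted semi-derived Ringel–Hall algebra of $1$-periodic complexes over $\operatorname{coh}\mathbb X$. We recall its basic properties from [LRW, §2], where an arbitrary finitary hereditary category is allowed.

It has a basis $[M]K_\alpha$, where $M$ runs over the isomorphism classes of sheaves and $\alpha$ over the Grothendieck group. The $K_\alpha$ are central and $K_\alpha K_\beta=K_{\alpha+\beta}$. Write $K_M=K_{\widehat M}$. Then
$$[M][N]=v^{-\dim\operatorname{Ext}^1(M,N)}\sum_{\xi\in\operatorname{Ext}^1(M,N)}[E_\xi]\qquad\text{if }\operatorname{Hom}(M,N)=0,\tag{5}$$
$$[M][N]=v^{-\dim\operatorname{Hom}(M,N)}\sum_{f:M\to N}[\ker f\oplus\operatorname{coker}f]\,K_{\operatorname{im}f}\qquad\text{if }\operatorname{Ext}^1(M,N)=0,\tag{6}$$
where $E_\xi$ is the middle term of $\xi$. These formulas just unwind the definition of the product. Indeed, extensions of $M$ by $N$ as periodic complexes are classified by $\operatorname{Ext}^1(M,N)\oplus\operatorname{Hom}(M,N)$, and the cone of $f$ has class $[\ker f\oplus\operatorname{coker}f]K_{\operatorname{im}f}$ [LRW, Lemmas 2.6 and 2.10].

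Call $M$ and $N$ *orthogonal* if $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between them vanish in both directions. By (5), their classes then commute. We use the normalization
$$u(M)=\frac{[M]}{1-q}.$$

### 2.4. The theorem

Let $\Gamma$ be the star-shaped graph with centre $\star$ and branches $[i,1],\dots,[i,p_i-1]$, where $[i,1]$ is adjacent to $\star$.

Torsion sheaves at $\lambda_i$ are nilpotent representations of a cyclic quiver. So [LW2, Theorem 9.6] gives a homomorphism
$$\psi_i:\mathbf U_{p_i}\to\mathcal H,\qquad B_j\mapsto u(S_{ij}),\quad \mathbb K_j\mapsto K_{S_{ij}} .$$
Put $\Omega_i=\psi_i\circ\Phi_{p_i,o}$ with $o(j)=(-1)^j$. By definition, the elements $\frac{-1}{q-1}\widehat B_{[i,j],l}$, $\widehat\Theta_{[i,j],m}$ and $\widehat H_{[i,j],m}$ of [LR] are $\Omega_i(B_{j,l})$, $\Omega_i(\Theta_{j,m})$ and $\Omega_i(H_{j,m})$.

For the central vertex put
$$\widehat\Theta_m=\frac{v^{1-m}}{(q-1)^2}\sum_{0\ne f:\,\mathcal O\to\mathcal O(m\vec c)}[\operatorname{coker}f]\qquad(m\in\mathbb Z).$$
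This sequence is normalized. Let $\widehat H_m$ correspond to it under (2). These are the elements $\widehat\Theta_{\star,m}$ and $\widehat H_{\star,m}$ that [LR] imports from $\mathbb P^1$. (A closed formula for $\widehat H_m$ is given in [LRW, Proposition 6.3].)

**Theorem** (Lu–Ruan). *There is an algebra homomorphism $\Omega:\mathbf D(\Gamma)\to\mathcal H$ with*
$$C\mapsto K_\delta,\quad \mathbb K_\star\mapsto K_{\mathcal O},\quad B_{\star,l}\mapsto u(\mathcal O(l\vec c)),\quad \Theta_{\star,m}\mapsto\widehat\Theta_m,\quad H_{\star,m}\mapsto\widehat H_m,$$
$$\mathbb K_{[i,j]}\mapsto K_{S_{ij}},\quad B_{[i,j],l}\mapsto\Omega_i(B_{j,l}),\quad\Theta_{[i,j],m}\mapsto\Omega_i(\Theta_{j,m}),\quad H_{[i,j],m}\mapsto\Omega_i(H_{j,m}).$$

## 3. Three lemmas

The second assertion of the first lemma is a variant of [LR, Lemma 2.7].

**Lemma 1.** *Consider the ıquantum loop algebra of a connected graph. For adjacent vertices $a,b$,*
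$$[\![B_{a,0},B_{a,-1},B_{b,l}]\!]=-\mathbb K_aB_{b,l-1}.\tag{7}$$
*The algebra is generated by $C^{\pm1}$, all $\mathbb K_a^{\pm1}$, all $B_{a,0}$, and any one of the elements $B_{a,-1}$.*

*Proof.* Write $y=B_{a,0}$, $z=B_{a,-1}$ and $x=B_{b,l}$. Relation (D5) with $k=l=-1$ gives
$$H_{a,1}=\Theta_{a,1}=C\mathbb K_a^{-1}(v^2zy-yz).\tag{8}$$
Hence (D6) with $(k_1,k_2)=(-1,0)$ reads
$$(yz+zy)x-[2](yxz+zxy)+x(yz+zy)+[x,\,v^2zy-yz]_{v^{-2}}=-v^{-1}[2]\,\mathbb K_aB_{b,l-1}.$$
The left side equals $v^{-1}[2](yzx-v\,yxz-v\,zxy+v^2xzy)=v^{-1}[2]\,[\![y,z,x]\!]$. This proves (7).

By (7) with $l=0$ and connectedness, the subalgebra generated by the listed elements contains every $B_{a,-1}$. It then contains every $H_{a,1}$ by (8), and every $B_{a,l}$ by (D2) with $b=a$ and $m=1$. Finally, it contains every $\Theta_{a,m}$ by (D5) and (1), and so every $H_{a,m}$. ∎

**Lemma 2.** *At the two ends of $A_{n-1}$,*
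$$\Phi_{n,o}(B_{1,-1})=o(1)\,\mathbb K_1\mathbb K_\delta^{-1}\,[\![B_2,\dots,B_{n-1},B_0]\!],\tag{9}$$
$$\Phi_{n,o}(B_{n-1,-1})=o(n-1)\,\mathbb K_{n-1}\mathbb K_\delta^{-1}\,[\![B_{n-2},\dots,B_1,B_0]\!].\tag{10}$$
*For $n=2$ both brackets mean $B_0$.*

*Proof.* By induction on $k$,
$$T_k\cdots T_1(B_1)=(\mathbb K_1\cdots\mathbb K_k)^{-1}[\![B_1,\dots,B_k]\!]\qquad(1\le k\le n-1).$$
Take $k=n-1$ and apply $\sigma$ to get (9). The same computation with each index $j$ replaced by $-j$ gives (10). ∎

Call a nonsplit exact sequence $0\to Y\to E\to X\to0$ *elementary* if $X$ and $Y$ have endomorphism ring $\mathbf k$ and no self-extensions, and
$$\operatorname{Hom}(X,Y)=\operatorname{Hom}(Y,X)=\operatorname{Ext}^1(Y,X)=0,\qquad\operatorname{Ext}^1(X,Y)=\mathbf k.$$
The next lemma is the familiar computation for the quiver $A_2$.

**Lemma 3.** *For an elementary sequence,*
$$[u(Y),u(X)]_v=u(E),\qquad [u(X),u(E)]_v=K_X\,u(Y),\qquad[u(E),u(Y)]_v=K_Y\,u(X).\tag{11}$$
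*Consequently $[\![u(M),u(N),u(M)]\!]=K_M\,u(N)$ for any two distinct $M,N\in\{X,Y,E\}$.*

*Proof.* The connecting maps from $\operatorname{End}X$ and $\operatorname{End}Y$ to $\operatorname{Ext}^1(X,Y)$ are bijective. So the long exact sequences give $\operatorname{Hom}(E,X)=\operatorname{Hom}(Y,E)=\mathbf k$, and show that all other $\operatorname{Hom}$ and $\operatorname{Ext}^1$ spaces between $E$ and $X$ or $Y$ vanish. By (5) and (6),
$$\begin{aligned}
[Y][X]&=[X\oplus Y],&\qquad v[X][Y]&=[X\oplus Y]+(q-1)[E],\\
[X][E]&=[X\oplus E],& v[E][X]&=[X\oplus E]+(q-1)[Y]K_X,\\
[E][Y]&=[E\oplus Y],& v[Y][E]&=[E\oplus Y]+(q-1)[X]K_Y.
\end{aligned}$$
Subtracting in each row gives (11).

For the last assertion, choose whichever of the two bracketings in (4) has its inner bracket listed in (11). Apply (11) twice and use $K_E=K_XK_Y$. ∎

## 4. Proof of the theorem

In Steps 1–4 we fix a branch $i$ and use the notation $p$, $L_j$, $S_j$ of §2.3. We identify the path $\star,[i,1],\dots,[i,p-1]$ with $A_p$, so that $\star$ is vertex $1$ and $[i,j]$ is vertex $j+1$.

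### Step 1. A cycle of $p+1$ sheaves

Arrange the sheaves
$$L_{-1},\ L_0,\ S_1,\ \dots,\ S_{p-1}$$
in a cycle. By §2.3, non-neighbours are orthogonal. Also by §2.3, the sequences
$$0\to L_{j-1}\to L_j\to S_j\to0\qquad(j\in\mathbb Z)\tag{12}$$
are elementary, and so is the nonsplit extension of $S_{j+1}$ by $S_j$ for $1\le j\le p-2$.

Thus any two neighbours occur in a common elementary sequence: for the pairs $(L_{-1},L_0)$, $(L_0,S_1)$ and $(S_{p-1},L_{-1})$, take $j=0$, $1$ and $-1$ in (12). By Lemma 3, the pairs $(u(M),K_M)$ around the cycle satisfy (3).

The relations (3) are preserved when one pair $(B,\mathbb K)$ is replaced by $(\kappa B,\kappa^2\mathbb K)$ with $\kappa$ central and invertible. Rescaling the first pair by $\kappa=K_{L_{-1}}^{-1}$, we obtain a homomorphism $\varphi:\mathbf U_{p+1}\to\mathcal H$ with
$$\begin{aligned}
B_0&\mapsto K_{L_{-1}}^{-1}u(L_{-1}),&\quad B_1&\mapsto u(L_0),&\quad B_{j+1}&\mapsto u(S_j),\\
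\mathbb K_0&\mapsto K_{L_{-1}}^{-1},&\mathbb K_1&\mapsto K_{L_0},&\mathbb K_{j+1}&\mapsto K_{S_j}\qquad(1\le j\le p-1).
\end{aligned}$$
The third identity of (11), applied to (12) with $j=0$, gives
$$\varphi([B_1,B_0]_v)=u(S_0).\tag{13}$$
Also $\varphi(\mathbb K_0\mathbb K_1)=K_{S_0}$, so $\varphi(\mathbb K_\delta)=K_\delta$. Define
$$\rho_i=\varphi\circ\Phi_{p+1,o'}:\mathbf D(A_p)\to\mathcal H,\qquad o'(j)=(-1)^{j-1}.$$
It takes the values prescribed in the theorem on $C$ and on all $\mathbb K_a$ and $B_{a,0}$. We show that it does so on every generator.

### Step 2. The branch

By (10) for $n=p+1$, together with (13),
$$\rho_i(B_{[i,p-1],-1})=(-1)^{p-1}K_{S_{p-1}}K_\delta^{-1}\,[\![u(S_{p-2}),\dots,u(S_1),u(S_0)]\!].$$
By (10) for $n=p$, this is $\Omega_i(B_{p-1,-1})$. So $\Omega_i$ and the composite
$$\mathbf D(A_{p-1})\longrightarrow\mathbf D(A_p)\xrightarrow{\ \rho_i\ }\mathcal H,$$
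whose first arrow is induced by the inclusion of the branch, agree on a generating set from Lemma 1. They are therefore equal.

### Step 3. The line bundles

Put $x_l=\rho_i(B_{\star,l})$, so that $x_0=u(\mathcal O)$. The second identity of (11), applied to (12), reads
$$[u(S_j),u(L_j)]_v=K_{S_j}u(L_{j-1}).$$
Using it for $j=-1,-2,\dots,1-p$ in (9), we get
$$x_{-1}=K_{S_0}K_\delta^{-1}\,[\![u(S_1),\dots,u(S_{p-1}),u(L_{-1})]\!]=u(L_{-p})=u(\mathcal O(-\vec c)).$$

Twisting by $\vec c$ is an exact autoequivalence, so it induces an automorphism $\tau$ of $\mathcal H$. It fixes $\psi_i(\mathbf U_p)$ pointwise. By Step 2, it therefore fixes $y_k=\rho_i(B_{[i,1],k})$ and $h=\rho_i(H_{[i,1],1})$. Relations (7) and (D2) give, for all $l$,
$$x_{l-1}=-K_{S_1}^{-1}[\![y_0,y_{-1},x_l]\!],\qquad x_{l+1}=K_\delta\,x_{l-1}-[h,x_l].$$

Both recursions are linear in the sequence $(x_l)$, and their coefficients are fixed by $\tau$ and independent of $l$. So they also hold for $d_l=\tau(x_l)-x_{l+1}$. We have just shown that $d_{-1}=0$. The first recursion gives $d_{-2}=0$, and the second, run in both directions, gives $d_l=0$ for all $l$. Hence
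$$x_l=\tau^l(x_0)=u(\mathcal O(l\vec c)).$$

### Step 4. The imaginary root vectors at the centre

Put $\theta_m=\rho_i(\Theta_{\star,m})$, and form $G_{k,l}$ with $K=K_{\mathcal O}$ and $C=K_\delta$. Relation (D5) says
$$x_kx_{l+1}-v^{-2}x_{l+1}x_k+x_lx_{k+1}-v^{-2}x_{k+1}x_l=G_{k,l}(\theta).\tag{14}$$
Apply $\tau$. The left side becomes $G_{k+1,l+1}(\theta)=C\,G_{k,l}(\theta)$. Since $\tau K=CK$ and $\tau C=C$, the right side becomes $C\,G_{k,l}(\tau\theta)$. By (1), $\tau\theta_m=\theta_m$ for all $m$.

Now $\tau$ permutes the basis elements $[M]K_\alpha$. If $M$ has positive rank, the orbit is infinite, because twisting by $\vec c$ strictly increases the degree. Since $\theta_m$ is a finite linear combination of basis elements, it involves only torsion sheaves.

Let $\pi$ be the linear projection of $\mathcal H$ that fixes $[M]K_\alpha$ when $M$ is torsion and kills it otherwise. Then $\pi$ fixes $G_{k,l}(\theta)$. We claim that
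$$\pi(x_rx_s)=v^{-2}KC^r\,\widehat\Theta_{s-r}\qquad(r,s\in\mathbb Z).\tag{15}$$
If $s<r$, then by (5) every term of $x_rx_s$ has rank two, and both sides vanish. If $s\ge r$, then (6) applies, with a $\operatorname{Hom}$ space of dimension $s-r+1$. The zero map contributes a term of rank two. Every other map $f$ is injective with torsion cokernel, and $K_{\operatorname{im}f}=KC^r$. Twisting by $-r\vec c$ does not change these cokernels, so (15) follows from the definition of $\widehat\Theta_{s-r}$.

Applying $\pi$ to (14) and using (15) term by term gives $G_{k,l}(\widehat\Theta)=G_{k,l}(\theta)$. By (1), $\theta_m=\widehat\Theta_m$. By (2), $\rho_i(H_{\star,m})=\widehat H_m$.

### Step 5. Gluing

By Steps 1–4, each $\rho_i$ takes exactly the values prescribed in the theorem. Consider one of the relations (D1)–(D6), involving vertices $a$ and $b$.

If $a$ and $b$ lie on a common path $\star,[i,1],\dots,[i,p_i-1]$, the prescribed elements satisfy the relation because $\rho_i$ is a homomorphism.

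Otherwise $a$ and $b$ lie on different branches $i\ne i'$. Then $c_{ab}=0$, and the relation holds as soon as the elements attached to $a$ commute with those attached to $b$. These elements lie in the images of $\psi_i$ and $\psi_{i'}$. The two images commute, because $S_{ij}$ and $S_{i'j'}$ are orthogonal.

Hence $\Omega$ is well defined. ∎

## 5. Remarks

**1. The projective line.** The standard embedding $\operatorname{coh}\mathbb P^1\to\operatorname{coh}\mathbb X$, with $\mathcal O(l)\mapsto\mathcal O(l\vec c)$, identifies the ıHall algebra of $\mathbb P^1$ with a subalgebra of $\mathcal H$. This subalgebra contains the images of all generators at $\star$. Taking a single point of weight $2$, we recover the homomorphism of [LRW] from the $q$-Onsager algebra in its Drinfeld type presentation.

**2. Specialization.** Lu and Wang work with an indeterminate $\mathsf v$. The specialization of their map at $v=\sqrt q$ is presupposed in the statement of [LR, Theorem A], and we use it in the same form. For completeness, here is the usual justification.

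Let $R$ be the local ring of $\mathbb Q[\mathsf v]$ at $v$, and let $\mathbf U_{n,R}$ be defined over $R$ by the presentation in §2.2. The algebra given by the homogeneous quantum Serre relations has the same graded dimensions at $\sqrt q$ as at $\mathsf v$ (see [SV]). So over $R$ it has a basis of monomials. The same monomials in the $B_i$ span $\mathbf U_{n,R}$ over $R[\mathbb K_i^{\pm1}]$, by induction on degree. They are independent over $\mathbb Q(\mathsf v)[\mathbb K_i^{\pm1}]$ by the Letzter–Kolb basis theorem ([K]; see also [LW1]).

Thus $\mathbf U_{n,R}$ embeds in the generic algebra. It is stable under the braid group, so it contains the images of the $B_{j,l}$, and by (D5), (1) and (2) those of the $\Theta_{j,m}$ and $H_{j,m}$. The relations (D1)–(D6) therefore hold over $R$ and specialize.

## References

[BS1] I. Burban, O. Schiffmann, *Two descriptions of the quantum affine algebra $U_v(\widehat{\mathfrak{sl}}_2)$ via Hall algebra approach*, Glasgow Math. J. 54 (2012).

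[BS2] I. Burban, O. Schiffmann, *The composition Hall algebra of a weighted projective line*, J. Reine Angew. Math. 679 (2013).

[DJX] R. Dou, Y. Jiang, J. Xiao, *The Hall algebra approach to Drinfeld's presentation of quantum loop algebras*, Adv. Math. 231 (2012).

[GL] W. Geigle, H. Lenzing, *A class of weighted projective curves arising in representation theory of finite dimensional algebras*, Lecture Notes in Math. 1273, Springer, 1987.

[K] S. Kolb, *Quantum symmetric Kac–Moody pairs*, Adv. Math. 267 (2014).

[Li] Y. Li, *Quantum groups and edge contractions*, arXiv:2308.16306.

[LR] M. Lu, S. Ruan, *ıHall algebras of weighted projective lines and quantum symmetric pairs*, arXiv:2110.02575.

[LR3] M. Lu, S. Ruan, *ıHall algebras of weighted projective lines and quantum symmetric pairs III: quasi-split type*, arXiv:2411.13078.

[LRW] M. Lu, S. Ruan, W. Wang, *ıHall algebra of the projective line and $q$-Onsager algebra*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2010.00646.

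[LW1] M. Lu, W. Wang, *A Drinfeld type presentation of affine ıquantum groups I: split ADE type*, Adv. Math. 393 (2021); arXiv:2009.04542.

[LW2] M. Lu, W. Wang, *Hall algebras and quantum symmetric pairs of Kac–Moody type*, Adv. Math. 430 (2023); arXiv:2006.06904.

[S] O. Schiffmann, *Noncommutative projective curves and quantum loop algebras*, Duke Math. J. 121 (2004).

[SV] B. Sevenhant, M. Van den Bergh, *A relation between a conjecture of Kac and the structure of the Hall algebra*, J. Pure Appl. Algebra 160 (2001), 319–332.
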